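\documentclass[11pt]{amsart}
\usepackage[textwidth=420pt,marginratio=1:1]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand\C{\mathbb C}
\newcommand\Q{\mathbb Q}
\newcommand\Z{\mathbb Z}
\newcommand\PP{\mathbb P}
\newcommand\cO{\mathcal O}
\newcommand\cA{\mathcal A}
\newcommand\cR{\mathcal R}
\newcommand\cI{\mathcal I}
\newcommand\sfF{\mathsf F}
\newcommand\sfG{\mathsf G}
\newcommand\bfa{{\boldsymbol a}}
\newcommand\bfd{{\boldsymbol d}}
\newcommand\bfk{{\boldsymbol k}}
\newcommand\bfn{{\boldsymbol n}}
\newcommand\Hilb{\operatorname{Hilb}}

\begin{document}

\title[Vafa-Witten relations from corners of partitions]
{Vertical Vafa-Witten relations from corners of partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
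The vertical part of the refined $\mathrm{SU}(r)$ Vafa-Witten partition function is governed by finitely many universal series. Arbesfeld-Kool-Laarakker proved symmetry and blow-up relations among them, using mixed Hodge modules and the blow-up formula of Kuhn-Leigh-Tanaka.

We give an elementary proof in every rank. A partition has one more addable than removable box, and this yields a first-order $q$-difference equation whose solution contains the blow-up formula. The stable/co-stable symmetry, for which Hodge modules were used, is then a formal consequence of the blow-up formula.
\end{abstract}
\maketitle

\section{Introduction}

Vafa-Witten \cite{VW} predicted modular behaviour for the partition functions of a twisted $N=4$ gauge theory on a 4-manifold. For a smooth projective surface $S$ and gauge group $\mathrm{SU}(r)$, Tanaka-Thomas \cite{TT} defined these functions by virtual $\C^*$-localization on moduli spaces of Higgs pairs, and Thomas \cite{Tho} refined them by a K-theoretic parameter $y$. The fixed Higgs pairs whose weight spaces all have rank one give the \emph{vertical contribution} $\mathsf Z^{(1^r)}_{S,c_1}$. This paper gives a short proof of the relations for this contribution that were conjectured by G\"ottsche-Kool-Laarakker \cite[Conjecture 3.6]{GKL} and established by Arbesfeld-Kool-Laarakker \cite{AKL}.

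\subsection{The universal series}

Suppose $H_1(S,\Z)=0$ and $p_g(S)>0$. Building on work of Gholampour-Thomas \cite{GT}, Laarakker \cite{Laa1,Laa2} constructed series $A$, $B$ and $C_{ij}$, for $1\le i\le j\le r-1$, which depend only on $r$ and satisfy
\[
\mathsf Z^{(1^r)}_{S,c_1}=\big((y^{\frac12}-y^{-\frac12})A\big)^{\chi(\cO_S)}B^{K_S^2}
\sum_{\bfa}\prod_i \mathrm{SW}(a_i)\prod_{i\le j}C_{ij}^{a_ia_j}.
\]
Here $\mathrm{SW}$ is the Seiberg-Witten invariant, and $\bfa\in H^2(S,\Z)^{r-1}$ is subject to $\sum_i ia_i\equiv c_1 \bmod r$. We normalize the series as in \cite{AKL}. Their definition is recalled in Section \ref{sec:hilb}.

\subsection{Framed sheaves}\label{sec:notation}

A \emph{partition} will be a finite set of monomials $t_1^mt_2^n$ with $m,n\ge0$, called boxes, that is closed under taking divisors. An \emph{$r$-partition} $\lambda=(\lambda_0,\dots,\lambda_{r-1})$ is identified with the set $\bigsqcup_i e_i\lambda_i$, where $e=(e_0,\dots,e_{r-1})$ are further variables. A finite set of monomials is identified with its sum, and $*$ denotes inversion of all variables in $t=(t_1,t_2)$ and $e$. Put
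\begin{equation}\label{eq:T}
P=(1-t_1)(1-t_2),\quad W=\sum_i e_i,\quad E_\lambda=W-P\lambda,\quad
T_\lambda=\frac{W^*W-E_\lambda^*E_\lambda}{P}.
\end{equation}
The $r$-partitions label the torus fixed points of the moduli spaces of rank $r$ framed sheaves on $\PP^2$, and $T_\lambda$ is the tangent character when $t_1,t_2$ are the weights of the coordinate functions on $\C^2$. From the arm-leg formula for $T_\lambda$ \cite[Theorem 2.11]{NY1} we need only the following.
\begin{itemize}
\item[(T)] The part of $T_\lambda$ coming from the pair $(\lambda_i,\lambda_j)$ is $e_j/e_i$ times a sum of $|\lambda_i|+|\lambda_j|$ Laurent monomials in $t$. For $i=j$, none of them equals $1$.
\end{itemize}
For a Laurent polynomial $\sum_w m_ww$ with integer coefficients and no constant term, set
\[
\Phi\Big(\sum_w m_ww\Big)=\prod_w\phi(w)^{m_w},\qquad \phi(w)=y^{-\frac12}\,\frac{w-y}{w-1}.
\]
The symmetrized equivariant $\chi_{-y}$-genera of the moduli spaces are the coefficients of
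\[
Z(t,e)=\sum_\lambda q^{|\lambda|}\,\Phi(T_\lambda),
\]
the Nekrasov partition function with adjoint matter.

\subsection{Two identities for framed sheaves}

The coordinates on the two charts of the blow-up of $\C^2$ have weights $t^{(1)}=(t_1,t_2/t_1)$ and $t^{(2)}=(t_1/t_2,t_2)$. We write $f^{(s)}$ for the result of substituting $t^{(s)}$ for $t$ in $f$. For $k\in\Z$, let
\[
\sigma_k=\frac1P-\frac{t_1^k}{P^{(1)}}-\frac{t_2^k}{P^{(2)}}.
\]
One has $\sigma_0=0$ and $\sigma_k-\sigma_{k-1}=(t_1^k-t_2^k)/(t_1-t_2)$. So for $k\ge0$, $\sigma_k$ is the staircase partition of all boxes of degree less than $k$, and $\sigma_{-k-1}=(t_1t_2\sigma_k)^*$. In all cases, $\sigma_k$ is a sum of $k(k+1)/2$ monomials.

Let $\rho_i=i-\frac{r-1}2$ and $(q)_k=\prod_{n=1}^k(1-q^n)$. For $\bfk=(k_0,\dots,k_{r-1})\in\Z^r$, write $|\bfk|=\sum_ik_i$ and $et_s^{\bfk}=(e_it_s^{k_i})_i$, and put
\[
U_\bfk=\sum_{i\ne j}\frac{e_j}{e_i}\,\sigma_{k_j-k_i},\qquad
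D_\bfk=\frac1{2r}\sum_{i<j}(k_i-k_j)^2,\qquad
\theta_\ell=\sum_{|\bfk|=\ell}q^{D_\bfk}y^{\sum_i\rho_ik_i}.
\]

\begin{theorem}[Kuhn-Leigh-Tanaka]\label{thm:blowup}
For every $\ell\in\Z$,
\begin{equation}\label{eq:blowup}
\sum_{|\bfk|=\ell}q^{D_\bfk}\,\Phi(U_\bfk)\,Z(t^{(1)},et_1^\bfk)\,Z(t^{(2)},et_2^\bfk)
=\frac{\theta_\ell}{(q)_\infty^r}\,Z(t,e).
\end{equation}
\end{theorem}

\begin{theorem}[Arbesfeld-Kool-Laarakker]\label{thm:inv}
We have $Z(t,e^{-1})=Z(t,e)$.
\end{theorem}

Theorem \ref{thm:blowup} is the framed case of \cite[Theorem 1.4]{KLT}, written as a sum over fixed points. The proof there rests on the wall-crossing formula and blow-up algorithm of Nakajima-Yoshioka \cite{NY3} and on the $(q,t)$-Nekrasov-Okounkov formula. Theorem \ref{thm:inv} is equivalent to \cite[Theorem 1.5]{AKL}, the equality of the genera of the stable and co-stable ADHM spaces. It is proved there with equivariant mixed Hodge modules and BPS sheaves. Its cohomological limit is due to Ohkawa \cite{O}.

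We prove both theorems directly from \eqref{eq:T}. Consider pairs of $r$-partitions $\mu\subset\lambda$ that differ by a set of corners. Their generating series $\sfF(u)$ can be summed by fixing $\mu$ or by fixing $\lambda$. One identity of rational functions compares the two sums and gives
\[
\sfF(u)=\sfF(qu)\prod_{i=0}^{r-1}(1+y^{\rho_i}u).
\]
The constant term of $\sfF$ is $Z$, while the coefficients of high powers of $u$ converge, after normalization, to the left-hand side of \eqref{eq:blowup}. This proves Theorem \ref{thm:blowup}. Theorem \ref{thm:inv} follows from the case $\ell=0$ by examining the first coefficient at which it could fail.

\subsection{Symmetry and blow-up relations}

For $I\subset\{1,\dots,r-1\}$, let
\[
C_I=B\prod_{i\le j\in I}C_{ij},\qquad \|I\|=\sum_{i\in I}i.
\]
Let $\epsilon_r=\exp(2\pi\sqrt{-1}/r)$ and $\eta=q^{1/24}(q)_\infty$. The lattice $A_{r-1}^\vee$ is $\Z^{r-1}$ with the symmetric form $\langle-,-\rangle$ given by the inverse Cartan matrix, whose $(i,j)$ entry is $i(r-j)/r$ for $i\le j$. Its theta functions are
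\[
\Theta_{A_{r-1}^\vee,\ell}=\sum_{\bfd\in\Z^{r-1}}q^{\frac12\langle\bfd,\bfd\rangle}\,
y^{\langle\bfd,(1,\dots,1)\rangle}\exp\big(2\pi\sqrt{-1}\,\ell\,\langle\bfd,(1,0,\dots,0)\rangle\big).
\]
Our goal is the following result, \cite[Theorem 1.6]{AKL}.

\begin{theorem}[Arbesfeld-Kool-Laarakker]\label{thm:main}
For all $r$, all $\ell\in\Z$ and all $1\le i\le j\le r-1$,
\[
C_{ij}=C_{r-j,r-i},\qquad
\sum_{I\subset\{1,\dots,r-1\}}\epsilon_r^{\ell\|I\|}\,C_I^{-1}=\frac{\Theta_{A_{r-1}^\vee,\ell}}{\eta^r}.
\]
\end{theorem}

Theorem \ref{thm:blowup} is proved in Section \ref{sec:corners} and Theorem \ref{thm:inv} in Section \ref{sec:inv}. Section \ref{sec:VW} derives Theorem \ref{thm:main} from them. Apart from Laarakker's construction, which defines $B$ and $C_{ij}$, the only geometric inputs are (T) and the Atiyah-Bott formula.

Several ingredients have earlier sources. The passage from $Z$ to the universal series (Lemma \ref{lem:toric} and Section \ref{sec:VW}) is the method of \cite{AKL}. We carry it out in full, and need only $\PP^2$ and its blow-up. Our pairs $\mu\subset\lambda$ label the torus fixed perverse coherent sheaves on the blow-up studied by Nakajima-Yoshioka \cite[Section 5]{NY2}. They relate these to pairs of partitions, prove a product formula for Poincar\'e polynomials, and recover the blow-up formula for Betti numbers as a limit. Section \ref{sec:corners} is modelled on that argument, with rational functions in place of moduli spaces. The same combinatorics has recently been used to describe the limiting chamber \cite{FHK} and the twist by the exceptional divisor \cite{KOS}. Lemma \ref{lem:source} is the trigonometric source identity of Kirillov-Noumi and Mimachi-Noumi; see \cite{MO} for its history and its interpretation by wall-crossing. What we add is that this identity gives a difference equation for the fully equivariant series, and that Theorem \ref{thm:blowup} implies Theorem \ref{thm:inv}.

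\section{Hilbert schemes of points}\label{sec:hilb}

In this section, we recall the integrals that define $B$ and $C_{ij}$, and we evaluate them on toric surfaces.

\subsection{Definition of the universal series}

Let $S$ be any smooth projective surface with line bundles $L_0,\dots,L_{r-1}$, and put $a_i=c_1(L_{i-1})-c_1(L_i)$. On $\Hilb^\bfn(S)=\prod_{i=0}^{r-1}\Hilb^{n_i}(S)$, consider the K-theory classes
\[
V_{ij}=R\Gamma(L_i^{-1}\otimes L_j)\otimes\cO-R\pi_*R\mathcal Hom(\cI_i\otimes L_i,\cI_j\otimes L_j),
\]
where the $\cI_i$ are the universal ideal sheaves and $\pi$ is the projection along $S$. The class $V_{ij}$ has rank $n_i+n_j$, and $\sum_iV_{ii}$ is the tangent bundle. For a class $V$ with Chern roots $v$, set
\[
\Phi_0(V)=\prod_v v\,\phi(\exp v),\qquad \Phi_m(V)=\prod_v\phi(y^m\exp v)\quad(m\ne0).
\]
For $m\ne1$, the factors are invertible in $\Q(y^{\frac12})[[v]]$, so $\Phi_m$ is defined on K-theory. Since $\phi(y)=0$, we read $\Phi_1(V)$ as $c_{\operatorname{rk}V}(V)\prod_v\big(\phi(y\exp v)/v\big)$. These top Chern classes come from the virtual class formula of \cite{GT}. Laarakker's series is
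\begin{equation}\label{eq:G}
\sfG_{S,\bfa}=\sum_{\bfn\in\Z_{\ge0}^r}q^{|\bfn|}\int_{\Hilb^\bfn(S)}\prod_{i,j}\Phi_{i-j}(V_{ij}).
\end{equation}

To compare with \cite[Section 2.3]{AKL}, let $V=\sum_{i,j}y^{i-j}V_{ij}$. By Serre duality, the normalized virtual cotangent class used there is $\Omega_0=V^\vee-y^{-1}V$, and the $\bfn$th term is written as $\chi\big(\Lambda_{-1}(\Omega_{\Hilb}-\Omega_0)\otimes(\det\Omega_0)^{1/2}\big)$. A K-theoretic root $w$ of $V$ contributes $y^{\frac12}w^{-1}(1-w/y)/(1-w^{-1})=-\phi(w)$. As $V$ has even rank, Hirzebruch-Riemann-Roch gives \eqref{eq:G}.

By \cite[Section 7]{Laa1}, there are series $\overline A,\overline B,\overline C_{ij}\in1+q\,\Q(y^{\frac12})[[q]]$, depending only on $r$, such that
\begin{equation}\label{eq:univ}
\sfG_{S,\bfa}=\overline A^{\chi(\cO_S)}\,\overline B^{K_S^2}\prod_{i\le j}\overline C_{ij}^{\,a_ia_j}
\qquad\text{whenever $a_i^2=a_iK_S$ for all $i$.}
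\end{equation}
No condition on $p_g(S)$ is needed here. Let $[n]=(y^{n/2}-y^{-n/2})/(y^{1/2}-y^{-1/2})$ and
\begin{equation}\label{eq:gamma}
\gamma_{ii}=q^{\frac{i(r-i)}{2r}}\prod_{m=0}^{i-1}\frac{[r-m]}{[i-m]},\qquad
\gamma_{ij}=q^{\frac{i(r-j)}r}\,\frac{[r][j-i]}{[r-i][j]}\quad(i<j).
\end{equation}
The series in Theorem \ref{thm:main} are by definition \cite[Section 2.4]{AKL}
\begin{equation}\label{eq:BC}
B=q^{\frac r{24}}\,\overline B,\qquad C_{ij}=\gamma_{ij}^{-1}\,\overline C_{ij}.
\end{equation}

\subsection{Reduction to $\C^2$}

Now let $S$ be toric and the $L_i$ equivariant. At a fixed point $p\in S$, let $t_p$ be the pair of weights of the coordinate functions, and let $L_{i,p}$ be the weight of the fibre of $L_i$.

\begin{lemma}\label{lem:toric}
After substituting $t_s=\exp\varepsilon_s$, each $q$-coefficient of
\[
\prod_pZ\big(t_p,(L_{i,p}\,y^{-i})_i\big)
\]
is a power series in $\varepsilon_1,\varepsilon_2$. At $\varepsilon_1=\varepsilon_2=0$, the product equals $\sfG_{S,\bfa}$.
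\end{lemma}

\begin{proof}
By (T), no weight of any $T_\lambda$ specializes to $1$, so the factors are defined. A fixed point of $\Hilb^\bfn(S)$ consists of an $r$-partition $\lambda^p$ for each $p$. Its ideal sheaves agree with $\cO_S$ away from the points $p$, so the character of $V_{ij}$ is a sum over the toric charts. On $\C^2$, the ideal of a partition $\nu$ has class $(1-P\nu)[\cO]$, and the Euler pairing of classes $E[\cO]$ and $E'[\cO]$ is $E^*E'/P$. Hence $y^{i-j}V_{ij}$ restricts to the $(i,j)$ part of
\[
\sum_pT_{\lambda^p}\big(t_p,(L_{i,p}\,y^{-i})_i\big).
\]
By (T), this is an actual representation, so its top Chern class is the product of its additive weights.

Apply the Atiyah-Bott formula \cite{AB} to the equivariant lift of \eqref{eq:G}. The factors $v$ in $\Phi_0$ cancel the Euler class of the tangent space, and what remains is the stated product. Since $\Hilb^\bfn(S)$ is compact, the equivariant integral is a power series in $\varepsilon_1,\varepsilon_2$ whose constant term is the ordinary integral.
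\end{proof}

\section{The blow-up formula}\label{sec:corners}

In this section, we derive the difference equation for $\sfF$ and obtain Theorem \ref{thm:blowup} from its solution. We abbreviate $\Pi(u)=\prod_{i=0}^{r-1}(1+y^{\rho_i}u)$.

\subsection{An identity of rational functions}

The following known identity has a standard proof by residues, which we include.

\begin{lemma}\label{lem:source}
Let $\cA$ and $\cR$ be disjoint finite sets of variables with $|\cA|=|\cR|+r$. Then
\[
\sum_{X\subset\cA}u^{|X|}\prod_{x\in X}\frac{\prod_{x'\in\cA\setminus X}\phi(x/x')}{\prod_{z\in\cR}\phi(x/z)}
=\Pi(u)\sum_{Y\subset\cR}u^{|Y|}\prod_{z\in Y}\frac{\prod_{z'\in\cR\setminus Y}\phi(z'/z)}{\prod_{x\in\cA}\phi(x/z)}.
\]
\end{lemma}

\begin{proof}
Call the two sums $L$ and $R$. We use induction on $m=|\cR|$. In each variable of $\cA\cup\cR$, both sums are regular at $0$ and $\infty$. The poles of the summands along $x=x'$ or $z=z'$ are simple, so they cancel by symmetry. The only other possible poles are simple ones along $x=yz$, and these are absent if $m=0$.

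Fix $x\in\cA$ and $z\in\cR$, and let $L',R'$ be the sums with these two variables deleted. Only the terms with $x\in X$, respectively $z\in Y$, have a pole along $x=yz$. On this locus, the identity $\phi(w)\phi(y/w)=1$ gives $1/\phi(x'/z)=\phi(x/x')$ and $1/\phi(x/z')=\phi(z'/z)$. Therefore
\[
\big(\phi(x/z)L\big)\big|_{x=yz}=cL',\qquad \big(\phi(x/z)R\big)\big|_{x=yz}=cR',\qquad
c=u\,\frac{\prod_{x'\ne x}\phi(x/x')}{\prod_{z'\ne z}\phi(x/z')}.
\]
By induction, $L-\Pi R$ has no poles, so it is independent of $\cA$ and $\cR$.

Evaluate it in the limit $x_0\gg\dots\gg x_{r+m-1}\gg z_{m-1}\gg\dots\gg z_0$. We have $\phi(0)=y^{\frac12}$ and $\phi(\infty)=y^{-\frac12}$. These are inverse to each other, so in the limit the products over $x'\notin X$ and $z'\notin Y$ may be extended to all $x'\ne x$ and $z'\ne z$. Then $x_i\in X$ contributes $y^{\rho_i}u$, and $z_j\in Y$ contributes $y^{\rho_{r+j}}u$. Thus
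\[
L\to\prod_{i=0}^{r+m-1}(1+y^{\rho_i}u),\qquad R\to\prod_{i=r}^{r+m-1}(1+y^{\rho_i}u),
\]
and $L-\Pi R=0$.
\end{proof}

\subsection{A difference equation}

A \emph{corner pair} is a pair of $r$-partitions $\mu\subset\lambda$ such that no two boxes of $X=\lambda\setminus\mu$ are adjacent, that is, have ratio $t_1$ or $t_2$. To give a corner pair is to give $\mu$ and an arbitrary set $X$ of its addable boxes. Equally, it is to give $\lambda$ and an arbitrary set $X$ of its removable boxes.

Put $Y=t_1t_2X$. From $E_\mu-E_\lambda=PX$ and $P^*=P/(t_1t_2)$, we get $T_\lambda-T_\mu=E_\mu^*X+E_\lambda Y^*$. So we may define
\begin{equation}\label{eq:Tpair}
T_{\mu,\lambda}=T_\mu+(E_\mu-X)^*X=T_\lambda-(E_\lambda+Y)Y^*.
\end{equation}

For an $r$-partition $\nu$, let $\cA_\nu$ be the set of its addable boxes, and let $\cR_\nu$ be $t_1t_2$ times the set of its removable boxes. These are the weights of the minimal generators and relations of the corresponding monomial ideals. The two sets are disjoint, and
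\[
E_\nu=\cA_\nu-\cR_\nu,\qquad |\cA_\nu|=|\cR_\nu|+r.
\]
In particular, $T_{\mu,\lambda}$ has no constant term. Summing over all corner pairs, set
\[
\sfF(u)=\sum_{\mu\subset\lambda}q^{|\mu|}u^{|\lambda\setminus\mu|}\,\Phi(T_{\mu,\lambda}).
\]

\begin{proposition}\label{prop:F}
We have $\sfF(u)=\Pi(u)\,\sfF(qu)$. Consequently,
\begin{equation}\label{eq:F}
\sfF(u)=Z(t,e)\prod_{n\ge0}\Pi(q^nu)
=Z(t,e)\sum_{\bfk\in\Z_{\ge0}^r}u^{|\bfk|}\prod_{i=0}^{r-1}\frac{q^{\binom{k_i}2}y^{\rho_ik_i}}{(q)_{k_i}}.
\end{equation}
\end{proposition}

\begin{proof}
The monomials in $\cA_\nu\sqcup\cR_\nu$ are distinct and do not involve $y$, so we can substitute them in Lemma \ref{lem:source}. This gives
\[
\sum_{X\subset\cA_\nu}u^{|X|}\,\Phi\big((E_\nu-X)^*X\big)
=\Pi(u)\sum_{Y\subset\cR_\nu}u^{|Y|}\,\Phi\big(-(E_\nu+Y)Y^*\big).
\]
Multiply by $q^{|\nu|}\Phi(T_\nu)$ and sum over $\nu$. By \eqref{eq:Tpair}, the left-hand side becomes $\sfF(u)$, with $\nu=\mu$. The right-hand side becomes $\Pi(u)\sfF(qu)$, with $\nu=\lambda$. Iterating and using $\sfF(0)=Z$ gives the first equality in \eqref{eq:F}. The second is Euler's expansion $\prod_{n\ge0}(1+q^nu)=\sum_{k\ge0}q^{\binom k2}u^k/(q)_k$.
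\end{proof}

\subsection{Pairs with many corners}

When $\lambda\setminus\mu$ is large and $\mu$ has nearly the least possible size, $\lambda$ is a staircase with a small partition attached at each end. To make this precise, for partitions $\alpha,\beta$ let
\[
\nu_k(\alpha,\beta)=\sigma_k+t_1^k\alpha^{(1)}+t_2^k\beta^{(2)}.
\]

\begin{lemma}\label{lem:bij}
Let $r=1$ and $k\ge0$. Every corner pair with $|\lambda\setminus\mu|=k$ has $|\mu|=\binom k2+n$ for some $n\ge0$. For fixed $n<k$, the map
\[
(\alpha,\beta)\mapsto\big(\nu_{k-1}(\alpha,\beta),\nu_k(\alpha,\beta)\big)
\]
is a bijection from pairs of partitions with $|\alpha|+|\beta|=n$ to these corner pairs.
\end{lemma}

\begin{proof}
At $r=1$ and $y^{\frac12}=1$, we have $\Phi=1$, and the coefficient of $u^k$ in \eqref{eq:F} is $q^{\binom k2}/\big((q)_k(q)_\infty\big)$. This proves the first claim. It also shows that, for $n<k$, the two sets in the second claim have the same size. It remains to see that the map is well defined and injective.

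Let $\alpha(m)$ be the number of boxes of $\alpha$ with $t_1$-exponent $m$, and $\beta(m)$ the number of boxes of $\beta$ with $t_2$-exponent $m$. List the monomials of each degree by increasing power of $t_2$. For $h\in\{k-1,k\}$, the sum $\nu_h$ consists of all monomials of degree less than $h$ and, for each $m\ge0$, the first $\alpha(m)$ and the last $\beta(m)$ monomials of degree $h+m$. Since $\alpha(m)+\beta(m)\le n\le h$, there is a gap between the two runs. So $\nu_h$ is a set of $\binom{h+1}2+n$ monomials, and it determines $\alpha$ and $\beta$.

As $\alpha(m)$ and $\beta(m)$ are non-increasing, $\nu_{k-1}\subset\nu_k$. Removing a factor $t_1$ or $t_2$ from a monomial lowers its degree by one and does not increase its distance from either end of the list. So this operation takes $\nu_k$ into $\nu_{k-1}$. Hence both sets are partitions, and they form a corner pair.
\end{proof}

\begin{lemma}\label{lem:split}
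Let $\alpha,\beta$ be $r$-partitions and let $k_i>|\alpha_i|+|\beta_i|$ for all $i$. If $\mu_i=\nu_{k_i-1}(\alpha_i,\beta_i)$ and $\lambda_i=\nu_{k_i}(\alpha_i,\beta_i)$, then
\[
T_{\mu,\lambda}=U_\bfk+T_\alpha(t^{(1)},et_1^\bfk)+T_\beta(t^{(2)},et_2^\bfk).
\]
\end{lemma}

\begin{proof}
Put $E_1=E_\alpha(t^{(1)},et_1^\bfk)$ and $E_2=E_\beta(t^{(2)},et_2^\bfk)$. By \eqref{eq:T} and the definition of $\sigma_k$, the right-hand side equals
\begin{equation}\label{eq:rhs}
\frac{W^*W}P-\sum_{s=1,2}\frac{E_s^*E_s}{P^{(s)}}.
\end{equation}
The definition of $\nu_k$ gives $E_\lambda/P=\sum_sE_s/P^{(s)}$ and $E_\mu/P=\sum_sE_s/(t_sP^{(s)})$. Hence
\[
X=\frac{E_\mu-E_\lambda}P=\frac{E_1-E_2}{t_1-t_2},\qquad
E_\mu=\frac{(1-t_2)E_1-(1-t_1)E_2}{t_1-t_2},
\]
and so $E_s=E_\mu-(1-t_s)X$. Substitute this in \eqref{eq:rhs}. The values $\sigma_{-1}=\sigma_0=0$ and $\sigma_1=1$ give
\[
\sum_s\frac1{P^{(s)}}=\frac1P,\qquad \sum_s\frac{1-t_s^{-1}}{P^{(s)}}=0,\qquad
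\sum_s\frac{1-t_s}{P^{(s)}}=\sum_s\frac{(1-t_s)(1-t_s^{-1})}{P^{(s)}}=1.
\]
So \eqref{eq:rhs} equals $T_\mu+E_\mu^*X-X^*X=T_{\mu,\lambda}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:blowup}]
Let $N=\ell+rm$ with $m$ large. We take the coefficient of $u^N$ in \eqref{eq:F}, divide by $q^{N(N-r)/2r}$, and let $m\to\infty$. Write vectors with sum $N$ as $(k_i+m)_i$ with $|\bfk|=\ell$, and note that
\[
\sum_i\binom{k_i+m}2=\frac{N(N-r)}{2r}+D_\bfk.
\]
Only finitely many $\bfk$ with $|\bfk|=\ell$ have $D_\bfk$ below a given bound. Since $\sum_i\rho_i=0$, the right-hand side of \eqref{eq:F} therefore gives $Z\,\theta_\ell/(q)_\infty^r$ in the $q$-adic limit.

On the left, a corner pair with $|\lambda_i\setminus\mu_i|=k_i+m$ and $|\mu_i|=\binom{k_i+m}2+n_i$ contributes to the power $q^{D_\bfk+|\bfn|}$. By Lemma \ref{lem:bij}, all $n_i\ge0$. So for a fixed power of $q$, the pairs $(\bfk,\bfn)$ range over a finite set independent of $m$. For large $m$, they all satisfy $n_i<k_i+m$, and Lemmas \ref{lem:bij} and \ref{lem:split} apply. The character in Lemma \ref{lem:split} depends on $\bfk$ only through the differences $k_j-k_i$, so it does not depend on $m$. Summing over $\bfk,\alpha,\beta$ gives the left-hand side of \eqref{eq:blowup}.
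\end{proof}

\section{From framed sheaves to the universal series}\label{sec:VW}

In this section, we deduce Theorem \ref{thm:main} from Theorems \ref{thm:blowup} and \ref{thm:inv}. Let $\widehat\PP^2$ be the blow-up of $\PP^2$ at the origin of $\C^2$, with exceptional curve $C$. Blowing up preserves $\chi(\cO)$ and lowers $K^2$ by one, and $C^2=CK_{\widehat\PP^2}=-1$. If $\bfd_I\in\{0,1\}^{r-1}$ is the indicator vector of $I$, then \eqref{eq:univ} and \eqref{eq:BC} give
\begin{equation}\label{eq:CI}
C_I^{-1}=q^{-\frac r{24}}\Big(\prod_{i\le j\in I}\gamma_{ij}\Big)\,
\frac{\sfG_{\widehat\PP^2,\,\bfd_IC}}{\sfG_{\PP^2,\boldsymbol0}}.
\end{equation}

\subsection{Symmetry relations}

\begin{proof}[Proof of the first part of Theorem \ref{thm:main}]
By \eqref{eq:T}, the series $Z$ is unchanged when the $e_i$ are permuted or scaled by a common factor. With Theorem \ref{thm:inv}, it is therefore invariant under $e_i\mapsto y^{1-r}e_{r-1-i}^{-1}$. In Lemma \ref{lem:toric}, this substitution replaces $L_i$ by $L_{r-1-i}^{-1}$, and so replaces $a_i$ by $a_{r-i}$. Thus $\sfG_{\widehat\PP^2,\bfa}$ is invariant under reversing $\bfa$. We also have $\gamma_{ij}=\gamma_{r-j,r-i}$ by \eqref{eq:gamma}. Now \eqref{eq:CI} shows that $C_I=C_{\{r-i\,:\,i\in I\}}$. Taking $I=\{i\}$ and then $I=\{i,j\}$ gives $C_{ij}=C_{r-j,r-i}$.
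\end{proof}

\subsection{Blow-up relations}

For $\bfk\in\Z^r$, define $\bfd\in\Z^{r-1}$ by $d_i=k_i-k_{i-1}$. After setting $e_i=y^{-i}$, the function $\Phi(U_\bfk)$ is regular at $t=(1,1)$, with value
\[
\Upsilon_\bfk=\prod_{m\ne n}\phi(y^{m-n})^{(k_n-k_m)(k_n-k_m+1)/2}.
\]
The next computation corresponds to \cite[Lemma 3.2]{AKL}.

\begin{lemma}\label{lem:const}
If $\bfd\notin\{0,1\}^{r-1}$, then $\Upsilon_\bfk=0$. If $\bfd=\bfd_I$, then $q^{D_\bfk}\Upsilon_\bfk=\prod_{i\le j\in I}\gamma_{ij}$.
\end{lemma}

\begin{proof}
The factor with $(m,n)=(i,i-1)$ is $\phi(y)^{d_i(d_i-1)/2}$, and $\phi(y)=0$. This proves the first claim.

Let $\bfd=\bfd_I$ and $f(h)=[h+1]/[h]$. Then $\phi(y^{-h})=f(h)$ for $h\ge1$, and $\phi(y^h)=1/f(h-1)$ for $h\ge2$. For $m<n$, the number $N=k_n-k_m$ counts the $i\in I$ with $m<i\le n$. The pairs $(m,n)$ and $(n,m)$ together contribute to $q^{D_\bfk}\Upsilon_\bfk$ the factor
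\[
\Big(q^{\frac1{2r}}f(n-m)\Big)^N\Big(q^{\frac1r}\frac{f(n-m)}{f(n-m-1)}\Big)^{\binom N2},
\]
where the second term is omitted if $N\le1$. Distribute the first term over these elements $i$, and the second over pairs $i<j$ of them. The resulting products telescope:
\begin{align*}
\prod_{0\le m<i\le n<r}q^{\frac1{2r}}f(n-m)&=q^{\frac{i(r-i)}{2r}}\prod_{m=0}^{i-1}\frac{[r-m]}{[i-m]}=\gamma_{ii},\\
\prod_{\substack{0\le m<i\\ j\le n<r}}q^{\frac1r}\frac{f(n-m)}{f(n-m-1)}
&=q^{\frac{i(r-j)}r}\prod_{m=0}^{i-1}\frac{f(r-1-m)}{f(j-1-m)}=\gamma_{ij}.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of the second part of Theorem \ref{thm:main}]
On $\widehat\PP^2$, take $L_i=\cO(-k_iC)$, so that $\bfa=\bfd C$. The weights of $L_i$ at the two fixed points on $C$ are $t_1^{k_i}$ and $t_2^{k_i}$. At the other two fixed points, which are shared with $\PP^2$, they are trivial.

In \eqref{eq:blowup}, take $\ell=-m$ and $e_i=y^{-i}$, and multiply by the factors $Z(t_p,(y^{-i})_i)$ of the two shared points. Lemma \ref{lem:toric} gives
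\[
\sum_{|\bfk|=-m}q^{D_\bfk}\Upsilon_\bfk\,\sfG_{\widehat\PP^2,\,\bfd C}
=\frac{\theta_{-m}}{(q)_\infty^r}\,\sfG_{\PP^2,\boldsymbol0}.
\]
Since $|\bfk|=rk_{r-1}-\sum_iid_i$, the map $\bfk\mapsto\bfd$ identifies the vectors with $|\bfk|=-m$ with those satisfying $\sum_iid_i\equiv m\bmod r$. The substitution $k_i\mapsto-k_{r-1-i}$ shows that $\theta_{-m}=\theta_m$. By Lemma \ref{lem:const} and \eqref{eq:CI}, we obtain
\begin{equation}\label{eq:class}
\sum_{\|I\|\equiv m\bmod r}C_I^{-1}=\frac{\theta_m}{\eta^r}.
\end{equation}
Finally, substituting $k_j=k_0+d_1+\dots+d_j$ gives
\[
D_\bfk=\tfrac12\langle\bfd,\bfd\rangle,\quad
\sum_i\rho_ik_i=\sum_i\frac{i(r-i)}2d_i=\langle\bfd,(1,\dots,1)\rangle,\quad
\frac{|\bfk|}r=k_0+\langle\bfd,(1,0,\dots,0)\rangle.
\]
Hence $\Theta_{A_{r-1}^\vee,\ell}=\sum_{m=0}^{r-1}\epsilon_r^{\ell m}\theta_m$ for all $\ell\in\Z$. Multiplying \eqref{eq:class} by $\epsilon_r^{\ell m}$ and summing over $m$ finishes the proof.
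\end{proof}

\section{Stable/co-stable symmetry}\label{sec:inv}

In this section, we derive Theorem \ref{thm:inv} from the case $\ell=0$ of Theorem \ref{thm:blowup}.

\subsection{Termwise symmetries}

By (T), each $\Phi(T_\lambda)$ is a Laurent polynomial in $y$ with coefficients in $\Q(t,e)$. It has three properties.
\begin{enumerate}
\item[(a)] It equals $1$ at $y=1$.
\item[(b)] It is invariant under inverting $t$, $e$ and $y$ simultaneously, because each $\phi(w)$ is.
\item[(c)] It is invariant under $y\mapsto(t_1t_2y)^{-1}$.
\end{enumerate}
To see (c), note that \eqref{eq:T} gives $T_\lambda^*=t_1t_2T_\lambda$. So the weights come in pairs $w,w'$ with $ww'=(t_1t_2)^{-1}$, and
\[
\phi(w)\phi(w')=\frac{y+(t_1t_2y)^{-1}-w-w'}{(w-1)(w'-1)}.
\]

\subsection{Proof of Theorem \ref{thm:inv}}

Let $Z'(t,e)=Z(t,e^{-1})$. The substitution $(e,\bfk)\mapsto(e^{-1},-\bfk)$ preserves $U_\bfk$ and $D_\bfk$. So $Z'$, like $Z$, satisfies \eqref{eq:blowup} for $\ell=0$.

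Suppose $Z\ne Z'$, and let $\Delta q^n$ be the lowest nonzero term of $Z-Z'$. Subtract the two blow-up equations and take the coefficient of $q^n$. The series $Z$, $Z'$ and $\theta_0/(q)_\infty^r$ have constant term $1$, and $D_\bfk>0$ for all nonzero $\bfk$ with $|\bfk|=0$. Therefore
\begin{equation}\label{eq:linear}
\Delta=\Delta^{(1)}+\Delta^{(2)}.
\end{equation}

Write $\Delta=\sum_j\Delta_j(t)\,y^{-j}$, suppressing $e$, and put $g_j=(1-t_1^j)(1-t_2^j)\Delta_j$. By (c), we have $\Delta_{-j}=(t_1t_2)^j\Delta_j$. By (b), inverting $t$ and $y$ exchanges $Z$ and $Z'$, so $\Delta_{-j}(t^{-1})=-\Delta_j(t)$. In terms of $g_j$, these relations read
\begin{equation}\label{eq:parity}
g_{-j}(t)=g_j(t),\qquad g_{-j}(t^{-1})=-g_j(t).
\end{equation}
The coefficients of $y^{-j}$ and $y^j$ in \eqref{eq:linear} are
\[
\Delta_j=\Delta_j^{(1)}+\Delta_j^{(2)},\qquad
(t_1t_2)^j\Delta_j=t_2^j\Delta_j^{(1)}+t_1^j\Delta_j^{(2)}.
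\]
Eliminating $\Delta_j^{(2)}$ gives $(1-t_2^j)\Delta_j=(1-(t_2/t_1)^j)\Delta_j^{(1)}$, and hence
\[
g_j(t_1,t_2)=g_j(t_1,t_2/t_1).
\]
Expanding as a Laurent series in $t_2$ shows that $g_j$ does not depend on $t_2$. Eliminating $\Delta_j^{(1)}$ instead shows that it does not depend on $t_1$. Now \eqref{eq:parity} forces $g_j=0$, so $\Delta_j=0$ for $j\ne0$. Thus $\Delta$ is independent of $y$, and (a) gives $\Delta=0$. This contradiction proves Theorem \ref{thm:inv} and completes the proof of Theorem \ref{thm:main}. \qed

\end{document}
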